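\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{\bf Vacuum Alignment with $\Delta(6n^2)$ and Generalised CP:\\ Which Semi-Direct Models of Leptons Need No Tuning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Five types of lepton mixing have been derived from $\Delta(6n^2)$ family symmetry with generalised CP by assuming suitable residual symmetries. We ask which of them can follow from the most general renormalisable potential, for an open set of couplings and without supersymmetry, extra dimensions or a non-abelian extension of the group. For arbitrary flavon content and abelian shaping symmetry, we prove that the two trimaximal cases and the fixed-row case cannot. Nor can the case with a bimaximal column if $n$ is even; for odd $n$ we leave it undecided, but it is excluded by data. The fifth case, which contains $\mathrm{TM}_1$ mixing, cannot be obtained from $S_4$. For $n=13$ and every $n\ge100$, however, each of its mixing matrices arises exactly, at tree level, at a global minimum of an explicit renormalisable model. The models need fewer than $2\log_2n+8$ flavon triplets, and we show that logarithmic growth is unavoidable.
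\end{abstract}

\section{Introduction}

The solar mixing angle is now known to about two per cent, with JUNO reporting $\sin^2\theta_{12}=0.3036\pm0.0064$ \cite{JUNO,KK}. This precision is enough to separate the mixing patterns predicted by discrete family symmetries \cite{Dutta}. It is therefore timely to ask which of these patterns are predictions of a complete field theory.

In the ``semi-direct'' approach \cite{KL}, a family symmetry combined with generalised CP \cite{FHZ} is broken to $Z_2\times CP$ in one lepton sector and to an abelian group in the other. The PMNS matrix then depends on one real parameter. Ding, King and Neder \cite{DKN} analysed the whole series $\Delta(6n^2)$ in this way and arrived at five cases, labelled I to V; see also \cite{HMM}. Yao and Ding \cite{YD} later scanned the groups of order below 2000. These works take the residual symmetries as an input.

Producing the residual symmetries is the vacuum alignment problem. Quartic couplings between the flavons of the two sectors tend to destroy them \cite{AF,HKV,PZ,VLST}, and the couplings built from $\phi^\dagger\phi$ cannot be forbidden by a symmetry that commutes with the family group \cite{HS}. The established remedies are extra dimensions or supersymmetry \cite{AF,Hagedorn}, or an enlarged group whose potential has an accidental symmetry \cite{BG,HS,Krishnan}. Potentials with one or two triplets of $\Delta(6n^2)$ were minimised in \cite{VKLN}, and for $n>3$ they have accidental continuous symmetries. We know of no earlier work that decides, for arbitrary flavon content, whether $\Delta(6n^2)$ can align its own vacuum.

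In this paper we call an alignment \emph{robust} if it survives every small change of the allowed couplings, and we establish three results.
\begin{itemize}
\item[(a)] No realistic vacuum of case III, IV or V is robust, whatever the value of $n$, the flavon content and the abelian shaping symmetry. The same is true of case II for even $n$, and of case I for $n=2$.
\item[(b)] For $n=13$ and all $n\ge100$, every mixing matrix of case I occurs at a robust global minimum of a renormalisable, non-supersymmetric model with family group $\Delta(6n^2)$. All allowed terms are included, all scalars are massive, and there are fewer than $2\log_2n+8$ flavon triplets.
\item[(c)] Any model with a realistic vacuum and no massless scalar has at least $2\log_3n-1$ real scalar fields.
\end{itemize}
All three are tree-level statements. The construction in (b) adapts several known ideas: an accidental symmetry of the potential \cite{BG,HS}, calculable phases \cite{BGG}, chains of couplings that generate exponentially large cyclic groups \cite{IKV}, and messengers that multiply flavon directions \cite{VNZ}. The new element is that the unavoidable cross couplings are kept, and exert no misaligning force.

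Section~\ref{s2} fixes the framework and gives a test for robustness. Section~\ref{s3} applies the test to cases II to V. The models for case I and their predictions are presented in Section~\ref{s4}, and the bound (c) in Section~\ref{s5}. We conclude in Section~\ref{s6}. Three appendices contain the invariants, the charge assignments and the case of $S_4$.

\section{Generalised CP and flavon potentials with $\Delta(6n^2)$}\label{s2}

We write $\Delta(6n^2)=T\rtimes S_3$ with $n\ge2$, where
\begin{equation}
T=\{\diag(t_1,t_2,t_3):\ t_i^n=1,\ t_1t_2t_3=1\},
\end{equation}
and use the basis of \cite{DKN,EL}. With $\eta=e^{2\pi i/n}$, the group $T$ is generated by $c=\diag(\eta,\eta^{-1},1)$ and $d=\diag(1,\eta,\eta^{-1})$. The generator $a$ sends $(x_1,x_2,x_3)$ to $(x_2,x_3,x_1)$, while $b$ exchanges $x_1$ and $x_3$, so that $ab$ exchanges $x_1$ and $x_2$. In the triplet $\mathbf3_k$ (called $\mathbf3_{1,k}$ in \cite{DKN}), $T$ acts as $\diag(t_i^k)$ and $S_3$ acts by these permutations. Thus $\mathbf3_0=\mathbf1_1\oplus\mathbf2$. The lepton doublets $L$ form a $\mathbf3_1$.

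We allow any finite abelian shaping group $A$ that commutes with $\Delta(6n^2)$. CP acts as complex conjugation and inverts the elements of $T\times A$. The full symmetry is
\begin{equation}
\Gamma=\left(\Delta(6n^2)\times A\right)\rtimes CP .
\end{equation}
The scalars are a flavour-neutral Higgs doublet $H$, treated in unitary gauge, and any number of gauge-singlet flavons in irreducible multiplets of $\Gamma$.

The matrix $h_l=m_l^\dagger m_l$ is a covariant function of the flavons of the charged lepton sector, and $h_\nu=m_\nu^\dagger m_\nu$ of those of the neutrino sector. A multiplet may belong to both sectors or to neither. A sector \emph{preserves} $g\in\Delta(6n^2)$ if $g$, combined with some element of $A$, fixes the vacuum expectation values (VEVs) of all its flavons. Its matrix $h$ then commutes with $g$. Table~\ref{tab} lists the groups preserved in the five cases. We call a vacuum \emph{realistic} if the masses in each sector are distinct, no PMNS entry vanishes, and the PMNS entries do not all have the same modulus.

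\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|l|}
\hline\hline
Case & $G_l$ & $G_\nu$ & Robust and realistic?\\
\hline
I & $\langle ac^sd^t\rangle$ & $\langle bc^xd^x\rangle$ & yes for $n=13$, $n\ge100$; no for $n=2$\\
II & $\langle abc^sd^t\rangle$ or $\langle c^{n/2},abc^s\rangle$ & $\langle bc^xd^x\rangle$ & no for even $n$\\
III, IV & $\langle ac^sd^t\rangle$ & $\langle c^{n/2}\rangle$ & never\\
V & $\langle bc^xd^x\rangle$ & $\langle c^{n/2},abc^y\rangle$ & never\\
\hline\hline
\end{tabular}
\caption{\label{tab}The residual family symmetries of \cite{DKN} and the results of this paper. Each $Z_2$ group is accompanied by a residual CP, which is all that distinguishes III from IV. Cases III to V exist only for even $n$. In the cyclic version of case II, $t\ne0,n/3,2n/3$.}
\end{table}

The most general potential is $V=\sum_\alpha\lambda_\alpha I_\alpha$, where the $I_\alpha$ are a basis of the real $\Gamma$-invariants of degree at most four. Consider a local minimum with positive definite Hessian $\mathcal H$, so that no scalar is massless. By the implicit function theorem it continues to a smooth family $\Phi(\lambda)$, with
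\begin{equation}
\partial\Phi/\partial\lambda_\beta=-\mathcal H^{-1}\nabla I_\beta .
\end{equation}
The minimum is \emph{robust} if both sectors preserve the same groups for all nearby $\lambda$.

Suppose that a polynomial $R$ in the $I_\alpha$ vanishes at $\Phi(\lambda)$ for all nearby $\lambda$. Differentiation gives $(\nabla R)^T\mathcal H^{-1}\nabla I_\beta=0$ for each $\beta$. Multiplying by $\partial R/\partial I_\beta$ and summing, we find $(\nabla R)^T\mathcal H^{-1}\nabla R=0$. Since $\mathcal H$ is positive definite,
\begin{equation}\label{test}
R=0\ \text{along the family}\quad\Longrightarrow\quad\nabla R=0\ \text{along the family}.
\end{equation}
Here $\nabla$ includes all field directions, also those that break the residual symmetries. Eq.~\eqref{test} allows for the readjustment of all VEVs, so it covers possible cancellations between different flavons.

\section{Mixing patterns destroyed by flavon cross couplings}\label{s3}

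\subsection{Doublet bilinears}

Decompose a multiplet $\phi$ under $T\times A$. Its weights are pairs $\mu=(\tau,q)$ of characters of $T$ and $A$, on which $S_3$ acts through $\tau$. We write characters additively. Let $P_\mu(\phi)$ be the squared length of the component of $\phi$ with weights $\pm\mu$. It is invariant under $T$, $A$ and CP.

Let $S_3$ act on $\mathbb R^2$ as the symmetry group of a triangle. For $\mathbf e\in\mathbb R^2$ define
\begin{equation}
D(\phi)=\sum_{\sigma\in S_3}P_{\sigma\mu}(\phi)\,\sigma\mathbf e .
\end{equation}
This is an $S_3$ doublet. Hence $D(\phi)\cdot D'(\chi)$ is an allowed quartic coupling for any two such bilinears, whatever $A$ may be.

We call a VEV \emph{balanced} if $P_{a\mu}=P_\mu$ for all $\mu$. For a triplet this means equal moduli. Three properties will be used.
\begin{itemize}
\item[(i)] A VEV is balanced if and only if all its $D$ vanish. Indeed, a function on $S_3$ is invariant under $\langle a\rangle$ exactly when its Fourier component in the doublet is zero.
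\item[(ii)] Let $\mathbf e$ be fixed by the stabiliser of $\pm\mu$ in $S_3$. Scaling up the component $\pm\sigma\mu$ then changes $D$ by a positive multiple of $P_{\sigma\mu}\,\sigma\mathbf e$. If the stabiliser does not contain $a$, it has order at most two, and $\mathbf e\ne0$ can be chosen on a reflection axis.
\item[(iii)] If a sector preserves $t_0=\diag(z,z,z^{-2})$ with $z^3\ne1$, and all its multiplets are balanced, then its matrix $h$ is diagonal.
\end{itemize}
To prove (iii), let $\alpha\in A$ accompany $t_0$. Every non-zero component has $\tau(t_0)q(\alpha)=1$. Its images under $a$ and $a^2$ are also non-zero, so $\tau$ takes the same value on $t_0$ and on its cyclic permutations. The VEVs are thus invariant under $t_0^{-1}at_0a^{-1}=\diag(1,z^{-3},z^3)$ and its cyclic permutations. Only diagonal matrices commute with all of these.

\subsection{A residual $Z_3$ in the charged lepton sector}\label{s32}

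Let $G_l=\langle ac^sd^t\rangle$ and $n\ne3$. We claim that in a robust realistic vacuum \emph{every flavon multiplet is balanced}.

The multiplets of the charged lepton sector are balanced because that sector preserves $ac^sd^t$. At least one of them, $\phi$, has a non-zero component $\mu$ with $a\tau\ne\tau$. Otherwise the sector would be invariant under $c^{-1}aca^{-1}=\diag(\eta^{-2},\eta,\eta)$ and its cyclic permutations. Then $h_l$ would be diagonal, and by the $Z_3$ symmetry a multiple of the identity. As $a$ has odd order, $a\mu\ne\pm\mu$. Form $D(\phi)$ from this weight, with $\mathbf e$ as in (ii).

Suppose that some multiplet $\chi$ is not balanced, so that $D'(\chi)\ne0$ for some $D'$. The invariant
\begin{equation}
R=D(\phi)\cdot D'(\chi)
\end{equation}
vanishes along the family, since $D(\phi)$ does. Rescaling the three components $\mu$, $a\mu$, $a^2\mu$ of $\phi$ moves $D(\phi)$ along $\mathbf e$, $a\mathbf e$, $a^2\mathbf e$, which span the plane. Therefore $\nabla R\ne0$, in contradiction with Eq.~\eqref{test}. This proves the claim.

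\begin{description}
\item[(III, IV)] Here $n$ is even and the neutrino sector preserves $c^{n/2}=\diag(-1,-1,1)$. By the claim and (iii), $h_\nu$ is diagonal in a robust realistic vacuum. But the eigenvectors of $ac^sd^t$ have entries of equal modulus, so all PMNS entries have modulus $1/\sqrt3$. No such vacuum exists.
\end{description}
Every Klein subgroup of $\Delta(6n^2)$ contains a conjugate of $c^{n/2}$. The same argument therefore excludes the direct models with $G_l=Z_3$ and $G_\nu=K_4$ \cite{KNS}.

\subsection{Two different residual transpositions}

\begin{description}
\item[(II, V)] Let $n$ be even and suppose that there is a robust realistic vacuum. Call sector~1 the charged leptons in case II and the neutrinos in case V, and call the other one sector~2.
\end{description}
Sector~1 preserves an element of $abT$, and also an element $t_0$ of the form in (iii). The latter is either $c^{n/2}$ or $(abc^sd^t)^2=\diag(\eta^t,\eta^t,\eta^{-2t})$. If its matrix $h$ were diagonal, the first two masses would be equal. By (iii) the sector contains an unbalanced multiplet $\phi$, with some $D_1(\phi)\ne0$. Note also that $(0,0,1)^T$ is a mass eigenvector of sector~1, because $h$ commutes with $t_0$.

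Sector~2 preserves an element of $bT$. It must contain a multiplet $\chi$ with a non-zero component $\mu$ for which $b\tau\ne\pm\tau$. To see this, put $t_*=c^{n/2}$. Any character with $b\tau=\pm\tau$ is trivial on $t_*bt_*b=\diag(-1,1,-1)$. If all components were of this kind, $(0,1,0)^T$ would be a mass eigenvector of sector~2, and a PMNS entry would vanish.

The $a$-invariant characters of $T$ form a group of order 1 or 3, so they all obey $b\tau=\pm\tau$. The stabiliser of $\pm\mu$ therefore contains neither $a$ nor $b$. We build $D_2(\chi)$ from $\mu$ as in (ii), with $\mathbf e$ on a reflection axis other than that of $b$. The multiplets $\phi$ and $\chi$ are different, since one belonging to both sectors would be balanced.

Along the family we have $D_1=r_1\mathbf e_1$ and $D_2=r_2\mathbf e_2$ with $r_1\ne0$. Here $\mathbf e_1$ and $\mathbf e_2$ are unit vectors on the axes of $ab$ and $b$, with $\mathbf e_1\cdot\mathbf e_2=1/2$. Consequently
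\begin{equation}
R=4\,(D_1\cdot D_2)^2-|D_1|^2|D_2|^2
\end{equation}
vanishes along the family. Rescaling the component $\mu$ of $\chi$ gives
\begin{equation}
\delta R\propto r_1^2\,r_2\,(2\mathbf e_1-\mathbf e_2)\cdot\mathbf e .
\end{equation}
The vector $2\mathbf e_1-\mathbf e_2$ is non-zero and orthogonal to the axis of $b$, so the scalar product is not zero. Eq.~\eqref{test} then requires $r_2=0$ throughout the family.

In that event $R'=D_1\cdot D_2$ vanishes along the family. Rescaling the non-zero components $\mu$ and $b\mu$ moves $D_2$ along $\mathbf e$ and $b\mathbf e$, which span the plane. Hence $\nabla R'\ne0$, which again contradicts Eq.~\eqref{test}.

Together with Appendix~\ref{appC}, this proves result (a). Evenness of $n$ was needed only to find a component with $b\tau\ne\pm\tau$. For odd $n$, vacua of case II without such a component are not decided here. They are of no practical interest, because case II predicts $\sin^2\theta_{12}=1/(4\cos^2\theta_{13})\simeq0.256$, more than seven standard deviations below the JUNO value.

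\section{Lepton mixing from an exact vacuum with residual symmetry $Z_2\times CP$ in the neutrino sector}\label{s4}

Section~\ref{s32} shows how case I has to be built. Every triplet must have components of equal modulus, so the breaking to $Z_2\times CP$ must be carried by phases and signs alone.

\subsection{Flavon sector}

For each $n$ we construct two models, labelled by $\epsilon=0,1$. The shaping group is
\begin{equation}\label{A}
A=\{(u,w,\xi):\ u^n=1,\ \xi=\pm1,\ w^n=\xi^\epsilon\},
\end{equation}
which is $Z_n\times Z_n\times Z_2$ or $Z_n\times Z_{2n}$. The flavons are as follows.
\begin{itemize}
\item Triplets $\phi_k\sim\mathbf3_k$ for $k\in K_l$, which $A$ multiplies by $u^k$.
\item Triplets $\chi_k\sim\mathbf3_k$ for $k\in K_\nu$, which $A$ multiplies by $\xi w^k$. We write $\chi_{-k}=\chi_k^*$.
\item One real CP-odd field $\rho\sim\mathbf1_2$, neutral under $A$.
\end{itemize}
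The two sets of integers must satisfy three conditions.
\begin{itemize}
\item[(C1)] They are disjoint, lie strictly between $0$ and $n/2$, and do not contain $n/3$.
\item[(C2)] Substitute phases $y_k$ for $\phi_k$ and $z_k$ for $\chi_k$. If every $A$-neutral monomial of degree at most four equals 1, then $y_k=u^k$ and $z_k=\xi w^k$ for some $(u,w,\xi)\in A$.
\item[(C3)] $K_l$ contains 1, and $K_\nu$ contains two consecutive integers $m$, $m+1$. Some product $\chi_{k_1}\chi_{k_2}\chi_{k_3}$ with $|k_j|\in K_\nu$ is multiplied by $\xi$ under $A$.
\end{itemize}
Appendix~\ref{appB} gives such sets for both values of $\epsilon$ and all $n\ge100$, with $|K_l|+|K_\nu|<2\log_2n+8$. It also verifies the small example
\begin{equation}\label{13}
n=13,\qquad\epsilon=0,\qquad K_l=\{1,3,4\},\qquad K_\nu=\{2,5,6\}.
\end{equation}

As shown in Appendix~\ref{appA}, (C1) forces the most general potential to be
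\begin{equation}\label{V}
V=V_{\rm mod}-\sum_Mg_M\sum_{i=1}^3\left(M_i+M_i^*\right),\qquad g_M\ \text{real}.
\end{equation}
Here $V_{\rm mod}$ is an $S_3$-invariant polynomial in $|\phi_{k,i}|^2$, $|\chi_{k,i}|^2$, $\rho^2$ and $H^\dagger H$. It contains all the cross couplings, including those of Section~\ref{s3}. The sum runs over the phase-dependent $A$-neutral monomials $M$, up to conjugation, and $M_i$ is $M$ evaluated on the $i$-th components of the triplets.

Let $r_j\ge0$ denote the moduli of all scalar components. Choose any
\begin{equation}
V_0=\sum_j\ell_j\,(r_j^2-\bar r_j^2)^2
\end{equation}
with positive, $S_3$-symmetric constants $\ell_j$ and $\bar r_j$. We consider all potentials whose couplings are close to those of $V_0$ and have every $g_M>0$. They form a non-empty open subset of the full space of couplings.

Let $W(r)$ be obtained from Eq.~\eqref{V} by replacing each $M_i$ with $|M_i|$. Then
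\begin{equation}\label{split}
V=W(r)+2\sum_{M,i}g_M|M_i|\,(1-\cos\arg M_i)\ \ge\ W(r).
\end{equation}
On $r_j\ge0$ the function $V_0$ has a single zero, which is non-degenerate, and it grows like $|r|^4$. Since $W$ is a small perturbation of degree at most four, it too has a unique global minimum, non-degenerate and with all $r_j>0$. But $W$ is $S_3$-invariant, so this unique minimum has equal moduli within each triplet.

Equality in Eq.~\eqref{split} requires $\arg M_i=0$ for all $M$, separately for each $i$. By (C2), the global minima of $V$ are exactly
\begin{equation}\label{vac}
\langle\phi_{k,i}\rangle=v_k\,u_i^k,\qquad\langle\chi_{k,i}\rangle=v'_k\,\xi_iw_i^k,\qquad\langle\rho\rangle=\pm v_\rho,
\end{equation}
with positive $v_k,v'_k,v_\rho$ and three independent elements $(u_i,w_i,\xi_i)\in A$.

At these points the Hessian splits into a radial block and a phase block. The radial block is that of $W$. The phase block is $2\sum g_M|M_i|(\mathrm d\arg M_i)^2$, which is positive definite because the equations $\arg M_i=0$ have finitely many solutions. All scalars are therefore massive. Since Eq.~\eqref{vac} holds on an open set of couplings, the minima are robust.

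\subsection{Charged lepton sector}

The left-handed Weyl fermions are listed in Table~\ref{ferm}. All renormalisable terms are allowed. The bilinears of charged singlets are neutral under $(w,\xi)$, so they do not couple to any $\chi_k$. The charged lepton sector thus consists of the $\phi_k$ and $\rho$.

\begin{table}[t]
\centering
\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|}
\hline\hline
 & $L$ & $e^c$ & $F$ & $F^c$ & $N$ & $X$ & $Y$ & $Z$ & $S$ & $S'$\\
\hline
$\Delta(6n^2)$ & $\mathbf3_1$ & $\mathbf3_{-1}$ & $\mathbf3_0$ & $\mathbf3_0$ & $\mathbf3_{-1}$ & $\mathbf3_{-m}$ & $\mathbf3_{-k_1}$ & $\mathbf3_{-k_1-k_2}$ & $\mathbf3_0$ & $\mathbf1_1$\\
$A$ & $w$ & $w^{-1}$ & $w/u$ & $u/w$ & $w^{-1}$ & $\xi w^{-m}$ & $\xi w^{-k_1}$ & $w^{-k_1-k_2}$ & $1$ & $\xi$\\
\hline\hline
\end{tabular}
\caption{\label{ferm}The lepton fields. $F$ and $F^c$ are a vector-like pair of charged singlets, with $F^c$ carrying the gauge charges of $e^c$. The fields $N$ to $S'$ are gauge singlets. $X$, $Y$ and $Z$ have partners $X^c$, $Y^c$ and $Z^c$ in the conjugate representations. Quarks are neutral.}
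\end{table}

The VEVs of this sector are fixed by
\begin{equation}
g_l=\diag(u_i)\,a\,\diag(u_i)^{-1},
\end{equation}
which is an element $ac^sd^t$ of $\Delta(6n^2)$. For all values of the Yukawa couplings we therefore have
\begin{equation}\label{Ul}
U_l=\diag(u_i)\,U_\omega,
\end{equation}
where $U_\omega$ is the Fourier matrix that diagonalises $a$.

It remains to check that the masses are unconstrained. Let $\mathbf j=(1,1,1)^T$ and $J=\mathbf j\mathbf j^T$, and keep only the terms
\begin{equation}
y_lL_iH^\dagger e^c_i+g_1\phi_{1,i}\,e^c_iF_i+F^c\left[M_1+M_2J+ig_2\rho\,(a-a^T)\right]F .
\end{equation}
The last term is allowed because $\rho$ is odd under both $b$ and CP. Once the $u_i$ are absorbed into $L$ and $e^c$, all matrices are circulant. The bracket has the three independent real eigenvalues
\begin{equation}
\hat M_j=M_1+3M_2,\quad M_1\pm\sqrt3\,g_2v_\rho .
\end{equation}
The Yukawa couplings of the light states are $|y_l\hat M_j|/(\hat M_j^2+g_1^2v_1^2)^{1/2}$. Any three charged lepton masses can thus be fitted, in any order.

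\subsection{Neutrino sector}

The neutral fermions carry no $u$ charge, so they do not couple to any $\phi_k$. Neither do they couple to $\rho$, as shown in Appendix~\ref{appA}. The neutrino sector thus consists of the $\chi_k$.

Two of the three signs $\xi_i$ must coincide, and after an $S_3$ transformation of the whole vacuum we may take $\xi_1=\xi_3$. Then $(w_3/w_1)^n=1$ by Eq.~\eqref{A}. The VEVs of the $\chi_k$ are fixed by the family transformation and the CP transformation
\begin{equation}
g_\nu=\diag(w_i)\,b\,\diag(w_i)^{-1}=bc^xd^x,\qquad X_\nu=\diag(w_i^2),
\end{equation}
where $\eta^x=w_3/w_1$. If $3\nmid n$, then $X_\nu$ is an element of $T$ times a shaping transformation with $u=w$. If $3\mid n$, the same can be arranged by a rephasing that leaves the entire Lagrangian invariant (Appendix~\ref{appA}).

The residual symmetry is therefore $Z_2\times CP$. For all Yukawa couplings the Weinberg operator gives
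\begin{equation}\label{mnu}
m_\nu=\diag(w_i)^{-1}\,\hat m\,\diag(w_i)^{-1},\qquad\hat m=\hat m^*=\hat m^T=b\,\hat m\,b .
\end{equation}
In the quarter of the vacua with $\xi_1=\xi_2=\xi_3$, the symmetry is enhanced to $S_3\times CP$ and two neutrinos are degenerate. We turn to the other three quarters, for which $\boldsymbol\xi=\pm(1,-1,1)^T$.

To see that $\hat m$ obeys no further relation, keep only the terms
\begin{align}
&y_\nu L_iHN_i+\chi_{m+1,i}N_iX_i+\chi_{-m,i}X^c_iS_i+M_0(XX^c+YY^c+ZZ^c)\nonumber\\
&+\chi_{k_1,i}Y_i\left[(g_3+g_4J)S\right]_i+\chi_{k_2,i}Y^c_iZ_i+\chi_{k_3,i}Z^c_iS'\nonumber\\
&+\tfrac12S^T(M_3+M_4J)S+\tfrac12M_5S'S' .
\end{align}
Integrating out the three Dirac pairs leaves $M_Dw_iN_iS_i+S'\,\mathbf f^TS$, where $M_D$ is real and
\begin{equation}
\mathbf f\propto g_3\boldsymbol\xi+g_4(\mathbf j\cdot\boldsymbol\xi)\,\mathbf j .
\end{equation}
Integrating out $S'$ then gives a double seesaw \cite{MV}, with
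\begin{equation}\label{mhat}
\hat m=\frac{y_\nu^2\langle H\rangle^2}{M_D^2}\left(M_3+M_4J-\frac{\mathbf f\mathbf f^T}{M_5}\right).
\end{equation}
The matrices allowed by Eq.~\eqref{mnu} have the basis $1$, $J$, $\boldsymbol\xi\mathbf j^T+\mathbf j\boldsymbol\xi^T$ and $\boldsymbol\xi\boldsymbol\xi^T$. Eq.~\eqref{mhat} reaches every one of them in which the last coefficient is non-zero, and these form an open dense set.

The diagonalisation matrix is $U_\nu=\diag(w_i)\,O(\theta)\,Q$, where the diagonal matrix $Q$ has entries $\pm1,\pm i$ and
\begin{equation}\label{O}
O(\theta)=\frac1{\sqrt2}\begin{pmatrix}1&-\sin\theta&\cos\theta\\0&\sqrt2\cos\theta&\sqrt2\sin\theta\\-1&-\sin\theta&\cos\theta\end{pmatrix}.
\end{equation}
The three masses and $\theta$ are independent parameters.

\subsection{Predictions for lepton flavour mixing}

Removing an overall phase, write $(w_i/u_i)\propto(e^{i\varphi_1},e^{i\varphi_2},e^{-i\varphi_1})$. Eqs.~\eqref{Ul} and \eqref{O} give, up to permutations of rows and columns,
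\begin{equation}\label{U}
U_{PMNS}=U_\omega^\dagger\,\diag(e^{i\varphi_1},e^{i\varphi_2},e^{-i\varphi_1})\,O(\theta)\,Q .
\end{equation}
Eq.~\eqref{A} implies $e^{2in\varphi_1}=1$ and $e^{in(\varphi_1+\varphi_2)}=(-1)^\epsilon$. As the $u_i$ are arbitrary $n$-th roots of unity, the vacua produce exactly the values
\begin{equation}
\varphi_1=\frac{p_1\pi}{n},\qquad\varphi_2=\frac{p_2\pi}{n},\qquad p_1+p_2\equiv\epsilon\pmod2 .
\end{equation}
Eq.~\eqref{U} is the matrix of case I in \cite{DKN}, where $p_1=s-x$ and $p_2=2t-s-3(\gamma+x)$, and $\gamma$ labels the residual CP. The two models together give all $(p_1,p_2)$. For odd $n$ one model suffices, because $\varphi_2\to\varphi_2+\pi$ is absorbed by $\theta\to-\theta$ and a sign in $Q$. This proves result (b).

A matrix of case I for $n$ is also one for every multiple of $n$. Hence every matrix of case I, for any $n$, is realised by some member of the series. The masses being free, the results of \cite{DKN} for the CP phases and for neutrinoless double beta decay in case I apply to these models.

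We take $\sin^2\theta_{13}=0.0225$. The fixed column of Eq.~\eqref{U} cannot be the second one \cite{DKN}. If it is the third, the sum rule of \cite{DKN} gives $\sin^2\theta_{23}\simeq0.393$ or $0.607$, outside the $3\sigma$ range $0.435$--$0.584$ quoted in \cite{KK}. If it is the first, then
\begin{equation}\label{solar}
\sin^2\theta_{12}=1-\frac{2\sin^2\varphi_1'}{3\cos^2\theta_{13}}\ \ge\ 1-\frac{2}{3\cos^2\theta_{13}}\simeq0.318 ,
\end{equation}
where $\varphi_1'=\varphi_1$ or $\varphi_1\pm\pi/3$ according to the order of the rows. Equality corresponds to $\mathrm{TM}_1$ mixing. The bound lies about $2.3\sigma$ above the JUNO value, so more data will test it.

As an illustration, take the six-triplet model of Eq.~\eqref{13} with $p_1=2$, $p_2=6$ and $\varphi_1'=19\pi/39$. Evaluating the closed expressions of \cite{DKN} for this ordering at $\theta=0.25$ gives
\begin{equation}
\sin^2\theta_{12}\simeq0.319,\quad\sin^2\theta_{13}\simeq0.0225,\quad\sin^2\theta_{23}\simeq0.50,\quad|J_{CP}|\simeq0.032 .
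\end{equation}

The models have three limitations. First, the mass hierarchies are fitted and not explained. Second, the vacua of Eq.~\eqref{vac} are degenerate, so the potential predicts the discrete list of $(\varphi_1,\varphi_2)$ without selecting one entry. Third, fermion loops shift the alignment and lift this degeneracy. The one-loop potential from the heavy fermions is of fourth order in their couplings and masses, which can be scaled down together at fixed light masses by readjusting $y_\nu$. We have not determined which vacuum it favours.

\section{The minimal number of flavons}\label{s5}

Consider any theory of Section~\ref{s2} with $N_s$ real scalars and a realistic vacuum in which all of them are massive. An element of $T$ that fixes the vacuum commutes with both $h_l$ and $h_\nu$, so it is diagonal in both mass bases. Since no PMNS entry vanishes, it is a multiple of the identity. There are at most three such elements, and so the $T$-orbit of the vacuum has at least $n^2/3$ points.

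Each of these points is a non-singular solution of the $N_s$ equations $\nabla V=0$, which have degree at most three. By B\'ezout's theorem there are at most $3^{N_s}$ such solutions. Therefore
\begin{equation}
N_s\ge2\log_3n-1 ,
\end{equation}
which is result (c). A related bound for rephasing groups of multi-Higgs potentials was proved in \cite{IKV}. A multiplet of $\Gamma$ has at most twelve real components, so the number of multiplets in Section~\ref{s4} is optimal up to a constant factor.

\section{Conclusions}\label{s6}

We have examined whether the semi-direct predictions of $\Delta(6n^2)$ and generalised CP can follow from an untuned renormalisable potential, with only abelian shaping symmetries added. Apart from case II at odd $n$, which the solar angle already excludes, case I is the only one of the five for which this is possible. It is impossible for $S_4$, and possible for $n=13$ and all $n\ge100$, where the smallest number of flavon multiplets grows as $\log n$.

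Large groups of the series thus have an advantage beyond their finer grid of CP phases. They have enough inequivalent triplets to keep the phases of the two sectors apart, and equal moduli make the remaining cross couplings harmless. It remains open which other values $3\le n<100$ allow a robust vacuum, and how radiative corrections order the degenerate minima. Experimentally, the surviving class of models stands or falls with the bound in Eq.~\eqref{solar}.

\appendix

\section{Invariants of the models}\label{appA}

For a monomial in the fields, let $\kappa_i$ be the sum of the indices $k$ of its factors with component $i$, counting conjugate fields negatively. Invariance under $T$ means $\kappa_1\equiv\kappa_2\equiv\kappa_3\equiv\kappa\pmod n$. The shaping transformation with $u=w=\eta$ and $\xi=1$ multiplies each $\mathbf3_k$ by $\eta^k$, so $3\kappa\equiv0$.

If $\kappa\not\equiv0$, all three components occur in the monomial. In a scalar term of degree at most four, or in a Yukawa term, some flavon is then the only factor with its component. Its index obeys $3k\equiv0$, contrary to (C1). Fermion mass terms and Higgs couplings have too few flavoured factors for all three components to occur. Hence $\kappa\equiv0$ in every term.

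It follows that the whole Lagrangian is invariant under $\diag(t_i^k)$ for arbitrary $n$-th roots of unity $t_i$. Applying this to a vacuum, we can make $(w_1w_2w_3)^2$ the cube of an $n$-th root of unity. Then $X_\nu$ belongs to $T\times A$, also when $3\mid n$.

By (C1), the indices $\pm k$ of the flavons are non-zero and distinct modulo $n$. So if a scalar monomial involves two different components, it is a product of two squared moduli. Otherwise it involves one component $i$ only, and it is $A$-neutral. Averaging over $S_3$ and imposing CP gives Eq.~\eqref{V}.

An odd power of $\rho$ would have to multiply a $\mathbf1_2$ of degree at most three. Every candidate monomial involves a single component and is fixed by a transposition, so its $\mathbf1_2$ part vanishes. The same holds for bilinears of $N,X,Y,Z$ and their partners, whose indices are non-zero modulo $n$ (note that $k_1+k_2\equiv-k_3$). The remaining $T$-invariant bilinears of neutral fermions are $SS$, $S'S'$ and $SS'$. The first two contain no $\mathbf1_2$, since they are symmetric, and the third is odd under $\xi$. Thus $\rho$ enters $V$ only through $\rho^2$ and does not couple to neutral fermions.

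\section{Flavon charges}\label{appB}

For $j\ge1$ let $B(j)=\{\lfloor j/2^i\rfloor:\ i\ge0\}$, a set that contains $0$ and $1$. For $n\ge100$ put $p=\lfloor n/12\rfloor$ and $f=\lfloor n/4\rfloor$, and write $n=9m-r$ with $1\le r\le9$. Define
\begin{align}
K_l&=\left(B(p)\setminus\{0\}\right)\cup\{p+1,\ f,\ f+1\},\\
K_\nu&=\{m-1\}\cup\left(m+B(m)\right)\cup\left(m+B(r)\right)\cup\{3m-r,\ 3m,\ 4m-r,\ 4m\}.
\end{align}
Since $m\le n/8$, counting gives $|K_l|<\log_2n+1$ and $|K_\nu|\le\log_2n+7$.

\begin{itemize}
\item \emph{Condition (C1).} We have $r<m$, so the first three parts of $K_\nu$ lie in $[m-1,2m]$. The condition follows from
\begin{equation}
p+1<m-1,\qquad2m<f,\qquad f+1<3m-r<\frac n3<3m,\qquad4m<\frac n2 .
\end{equation}
To check these, use $(n+1)/9\le m\le(n+9)/9$, $(n-3)/4\le f\le n/4$ and $3m-r\ge n/3-6$. The four statements then hold for $n>68$, $n>99$, $n>84$ and $n>72$ respectively.

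\item \emph{Condition (C2) for $K_l$.} Put $u=y_1$. The relations $y_{2j}=y_j^2$, $y_{2j+1}=y_j^2y_1$ and $y_{p+1}=y_py_1$ give $y_k=u^k$ for $k\le p+1$. Both $f$ and $f+1$ are sums of three numbers from $\{p,p+1\}$, which extends this to all of $K_l$. Finally $n$ is a sum of four numbers from $\{f,f+1\}$, so $u^n=1$.

\item \emph{Condition (C2) for $K_\nu$.} Define $w=z_{m+1}/z_m$ and $\xi=z_mw^{-m}$. The neutral quartic relations
\begin{gather}
z_{m-1}z_{m+1}=z_m^2,\qquad z_{m+2j}\,z_m=z_{m+j}^2,\qquad z_{m+2j+1}\,z_{m-1}=z_{m+j}^2,\nonumber\\
z_{3m}z_m=z_{2m}^2,\qquad z_{4m}z_{2m}=z_{3m}^2,\qquad z_{im-r}\,z_{m+r}=z_{im}z_m\quad(i=3,4)
\end{gather}
give $z_k=\xi w^k$ for all $k\in K_\nu$, one after another. The relation $z_{3m}=z_m^3$ gives $\xi^2=1$. For $\epsilon=0$ the monomial $z_{4m}^2z_{4m-r}z_{3m}^*$ is neutral, and it gives $w^n=1$. For $\epsilon=1$ the monomial $z_{3m}^2z_{3m-r}$ is neutral, and it gives $w^n=\xi$.

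\item \emph{Condition (C3).} Take $(k_1,k_2,k_3)=(2m,-m,-m)$.
\end{itemize}

For the example of Eq.~\eqref{13}, (C1) is evident, and (C3) holds with $m=5$ and $(k_1,k_2,k_3)=(2,5,6)$. The relations $y_3=y_1^3$, $y_4=y_1y_3$ and $y_4^3y_1=1$ give $y_k=u^k$ with $u^{13}=1$. The relations $z_6=z_2^3$, $z_5=z_6^3$ and $z_2=z_5^3$ have 26 solutions, labelled by $z_2^{26}=1$. The 26 pairs $(w,\xi)$ give distinct solutions and therefore exhaust them, which proves (C2).

\section{Case I with $S_4$}\label{appC}

Let $n=2$ and suppose that there is a robust realistic vacuum of case I. After conjugation by $T$ we have $G_l=\langle a\rangle$, and $G_\nu$ is generated by $b$ or by $b\,\diag(-1,1,-1)$. The first choice makes $(1,0,-1)^T$ a neutrino mass eigenvector. It is orthogonal to $(1,1,1)^T$ and gives a zero PMNS entry, so the second choice holds.

Each sector contains a triplet with non-zero VEV. Otherwise its matrix $h$ would commute with $T$ and be diagonal, which is not realistic. The charged lepton triplet $\phi$ is an eigenvector of $a$. The neutrino triplet $\chi$ is an eigenvector of the generator of $G_\nu$, and it is balanced by Section~\ref{s32}. Hence
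\begin{equation}
\phi\propto(1,\omega^j,\omega^{2j}),\qquad\chi=(x,y,-x),\qquad|x|=|y|\ne0,
\end{equation}
with $\omega=e^{2\pi i/3}$.

The bilinear $C(\phi)=\mathrm{Re}\,(\phi_2\phi_3^*,\ \phi_3\phi_1^*,\ \phi_1\phi_2^*)$ is a shaping-neutral, CP-even triplet. In the vacuum $C(\phi)=\beta\,\mathbf j$ with $\beta\ne0$, while $\mathbf j\cdot C(\chi)=C_2(\chi)=-|x|^2$. Therefore
\begin{equation}
R=27\left[C(\phi)\cdot C(\chi)\right]^2-|C(\phi)|^2(\chi^\dagger\chi)^2
\end{equation}
vanishes along the family. Varying $\phi$ gives
\begin{equation}
\delta R=-18\beta|x|^2\left[3C(\chi)+|x|^2\,\mathbf j\right]\cdot\delta C(\phi).
\end{equation}
The bracket is not zero, since its second entry is $-2|x|^2$. Rescaling the components of $\phi$ moves $C(\phi)$ along $(0,1,1)$, $(1,0,1)$ and $(1,1,0)$, which span $\mathbb R^3$. Thus $\nabla R\ne0$, contradicting Eq.~\eqref{test}.

\end{document}
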